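\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Disjoint semi-infinite geodesics]{A short proof of the rarity of disjoint semi-infinite geodesics in the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tassopoulos and Sarkar showed that two semi-infinite geodesics in the Airy line ensemble, with fixed endpoints on the top line and directions $2\varepsilon$ apart, are disjoint with probability $\varepsilon^{1/2+o(1)}$. We prove this using one second moment computation and one integration by parts in a single Gaussian variable. No earlier estimate on disjoint geodesics or Hausdorff dimensions is needed.

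The argument also removes the error in the exponent. If $a\le b$ are the separations of the directions and of the endpoints, in either order, then the probability lies between $\frac15\min\{1,b\sqrt a\}$ and $23\,b\sqrt a$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parabolic Airy line ensemble $\A=(\A_1>\A_2>\cdots)$ is a basic limit object for the growth models of Kardar, Parisi and Zhang \cite{KPZ}. It originates in work of Pr\"ahofer and Spohn \cite{PS}, and Corwin and Hammond \cite{CH} realised it as a family of non-intersecting, locally Brownian curves. Dauvergne, Ortmann and Vir\'ag \cite{DOV} built the Airy sheet $\Sh$ from last passage percolation across these curves, by sending the starting point to infinity along a parabola.

The maximising paths in this construction converge to \emph{semi-infinite geodesics}, studied in \cite{SV,DZ}. For a direction $x>0$ and a point $y\in\R$, the geodesic $\pi[x\to(y,1)]$ is near line $2xt^2$ at very negative times $t$ and finishes on the top line at time $y$. Geodesics with the same fixed direction coalesce, so geodesics with close directions should usually meet. This paper gives a short computation of the probability that they do not.

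\subsection{Main results}

\begin{theorem}\label{thm: main}
Let $0<x_1<x_2$ and $y_1<y_2$, and set
\[
\theta=\max\{x_2-x_1,\,y_2-y_1\}\cdot\sqrt{\min\{x_2-x_1,\,y_2-y_1\}}\,.
\]
Then
\[
\tfrac15\min\{1,\theta\}\le\PP\big(\pi[x_1\to(y_1,1)]\text{ and }\pi[x_2\to(y_2,1)]\text{ are disjoint}\big)\le 23\,\theta\,.
\]
\end{theorem}

Taking $x_1=x-\varepsilon$ and $x_2=x+\varepsilon$ gives the following.

\begin{corollary}\label{cor: main}
Let $x>0$ and $h=y_2-y_1>0$. For $0<\varepsilon<\min\{x,h/2,1/(2h^2)\}$,
\[
\tfrac14\,h\,\varepsilon^{1/2}\le\PP\big(\pi[x-\varepsilon\to(y_1,1)]\text{ and }\pi[x+\varepsilon\to(y_2,1)]\text{ are disjoint}\big)\le 33\,h\,\varepsilon^{1/2}\,.
\]
\end{corollary}

This contains the first main result of Tassopoulos and Sarkar \cite[Theorem 5.3]{TS}, which bounds the same probability below by $c\varepsilon^{1/2+\eta}$, for any $\eta>0$, and above by $C\varepsilon^{1/2+o(1)}$. We do not revisit the other results of that paper.

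Here is an outline of the proof. Write $\delta=x_2-x_1$ and $h=y_2-y_1$, and think of $\delta$ as small. The geodesics are disjoint exactly when the increment $Q\ge0$ of $\Sh$ over a $\delta\times h$ rectangle is positive. The symmetries of $\Sh$ give $\E Q=2\delta h$ and a bound on $\E Q^2$, and the lower bound follows by Cauchy--Schwarz. For the upper bound, we differentiate $Q$ as the top line is raised by a tent function supported on $[-L,h]$. Gaussian integration by parts then bounds $\PP(Q>0)$ by
\[
2h/L+2\delta hL
\]
plus terms controlled by the same two moments. The choice $L=\delta^{-1/2}$ produces the exponent $1/2$. The constraint $\A_1>\A_2$ contributes a boundary term of favourable sign, so it never has to be estimated.

\subsection{Related work}

The proof in \cite{TS} rests on two substantial theorems. Its upper bound comes from Hammond's estimate for disjoint polymers in Brownian last passage percolation \cite{Ham}, which is transferred to Brownian melons and then to their limit. Its lower bound comes from the theorem of Basu, Ganguly and Hammond \cite{BGH21} that an Airy difference profile increases on a set of dimension $1/2$.

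Two other methods give estimates of this kind. Busani and Ferrari \cite{BF}, following Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS}, obtained the exponent $1/2$ for a related event in exponential last passage percolation, with a logarithmic loss in the upper bound. They use the queueing description of two coupled stationary models, together with localisation of geodesics. Dauvergne and Syed \cite{DS} used a new coupling of $\Sh$ and $\A$ to prove the lower bound $c_k\varepsilon^{(k^2-1)/2}$ for $k$ disjoint geodesics between intervals of length $\varepsilon$ in the directed landscape. When both separations equal $\varepsilon$, Theorem \ref{thm: main} gives the order $\varepsilon^{3/2}$, in agreement with the case $k=2$ of \cite{Ham,DS}. Our proof involves no prelimiting or stationary model, no localisation of geodesics and no estimate on the gaps between Airy lines. On the other hand, it treats only two geodesics, and only in the limit.

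Several of the ideas we use are known. The criterion in Lemma \ref{lemma: criterion} appears in the proof of \cite[Theorem 5.3]{TS}, and there are earlier versions in \cite{BGH22} and \cite[Appendix C]{GZ}; we include a proof. The description of a difference profile as a running maximum is due to Ganguly and Hegde \cite{GH} and to Dauvergne \cite{Dau}, who also records its mean. Playing the growth of the profile against its $1/2$-H\"older regularity is the idea behind the lower bound in \cite{BGH21}. Resampling the top line goes back to \cite{CH}.

Perturbing an environment to relate a covariance to the position of a maximiser is familiar from \cite{CG,BCS}, and in Gaussian form from \cite{Pim}. Recently \cite{RSZZ,GQX} used Gaussian integration by parts in the O'Connell--Yor polymer to obtain identities for point-to-line coalescence. The step that we have not found in earlier work is to integrate by parts directly in the top Airy line, as an inequality, which leads to Proposition \ref{prop: key}.

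\subsection{Organisation}

Section \ref{sec: notation} fixes notation. Section \ref{sec: prelim} and the start of Section \ref{sec: basics} state all the results that we quote. The rest of Section \ref{sec: basics} expresses disjointness through the Airy sheet, and Section \ref{sec: estimates} proves Theorem \ref{thm: main}.

\section{Notation}\label{sec: notation}

We write $\N=\{1,2,\ldots\}$, $z_+=\max\{z,0\}$ and $\|X\|_2=(\E X^2)^{1/2}$. Equality in law is denoted by $\overset d=$. Brownian bridges have rate two, so a bridge on $[a,b]$ has variance $2(t-a)(b-t)/(b-a)$ at time $t$. A \emph{site} is a point $(t,k)\in\R\times\N$; we call $t$ its time and $k$ its line.

\section{Preliminaries}\label{sec: prelim}

\subsection{Last passage percolation}

Let $s\le t$ and $k\ge \ell$. A \emph{path} from $(s,k)$ to $(t,\ell)$ is specified by times $s=t_{k+1}\le t_k\le\cdots\le t_\ell=t$. It visits the sites $[t_{j+1},t_j]\times\{j\}$ for $j=k,\ldots,\ell$ in turn, and its length is $\sum_{j=\ell}^k(\A_j(t_j)-\A_j(t_{j+1}))$. The largest length of a path from $q$ to $r$ is denoted by $\A[q\to r]$. By compactness it is attained, and a path attaining it is a \emph{geodesic}. Concatenating paths gives
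\begin{equation}\label{eq: triangle}
\A[q\to r]\ge\A[q\to p]+\A[p\to r]\,,
\end{equation}
with equality when $p$ lies on a geodesic from $q$ to $r$. Splitting a path at its last jump gives, for $k\ge2$,
\begin{equation}\label{eq: last jump}
\A[(s,k)\to(y,1)]-\A_1(y)=\max_{s\le t\le y}\big(\A[(s,k)\to(t,2)]-\A_1(t)\big)\,.
\end{equation}

\subsection{Airy line ensemble}

We need two properties of the top line.

\begin{itemize}
\item[(A1)] \emph{Brownian Gibbs property} \cite{CH}. Let $a<b$. Given $(\A_k)_{k\ge2}$ and the values of $\A_1$ outside $(a,b)$, the restriction of $\A_1$ to $[a,b]$ is a Brownian bridge between its given endpoints, conditioned to stay above $\A_2$.
\item[(A2)] The Airy$_2$ process $\cR(t)=\A_1(t)+t^2$ is stationary and square integrable \cite{PS}, and
\[
\E(\cR(t)-\cR(0))^2\le2|t|\,,\qquad t\in\R\,.
\]
\end{itemize}

The last inequality is the edge scaling limit of \cite[Theorem 1.1(i)]{Wu} with $\beta=p=2$. With an unspecified constant in place of $2$, it also follows from the two-point tail bounds in \cite[Section 10]{DOV}. Using that version would change only the numerical constants in our results.

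\subsection{Airy sheet}

The Airy sheet is a random continuous function $\Sh:\R^2\to\R$, coupled with $\A$, with the following properties \cite[Definition 8.1, Lemmas 9.1 and 10.2]{DOV}.

\begin{itemize}
\item[(S1)] We have $\Sh(0,\cdot)=\A_1$. Almost surely, for all rational $x>0$, $y$, $z$, and all sufficiently large $k$ depending on these,
\[
\A[(-\sqrt{k/(2x)},k)\to(y,1)]-\A[(-\sqrt{k/(2x)},k)\to(z,1)]=\Sh(x,y)-\Sh(x,z)\,.
\]
\item[(S2)] The law of the process $\Sh(x,y)+(x-y)^2$ is invariant under all translations of $\R^2$, and under $(x,y)\mapsto(-y,-x)$.
\item[(S3)] Almost surely, for all $x_1\le x_2$ and $y_1\le y_2$,
\begin{equation}\label{eq: rectangle}
\Sh(x_2,y_2)-\Sh(x_2,y_1)-\Sh(x_1,y_2)+\Sh(x_1,y_1)\ge0\,.
\end{equation}
\end{itemize}

For $\delta,h>0$, define
\[
Q(\delta,h)=\Sh(\delta,h)-\Sh(\delta,0)-\Sh(0,h)+\Sh(0,0)\,.
\]
By (S3), this is non-negative and non-decreasing in each argument. The increment of $(x-y)^2$ over any $\delta\times h$ rectangle equals $-2\delta h$. Hence (S2) shows that the left side of \eqref{eq: rectangle} has the law of $Q(x_2-x_1,y_2-y_1)$, and that
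\begin{equation}\label{eq: swap}
Q(\delta,h)\overset d=Q(h,\delta)\,.
\end{equation}

\section{Semi-infinite geodesics: a criterion for disjointness}\label{sec: basics}

\begin{definition}
A semi-infinite path $\pi$ ending at $(y,1)$ is specified by times $y=t_1\ge t_2\ge\cdots$ tending to $-\infty$. It visits the sites $[t_{k+1},t_k]\times\{k\}$, and we write $\pi(t)=k$ for $t_{k+1}\le t<t_k$. It has \emph{direction} $x>0$ if $\pi(t)/t^2\to2x$ as $t\to-\infty$, or equivalently if $t_k/\sqrt k\to-1/\sqrt{2x}$. It is a \emph{semi-infinite geodesic} if the portion between any two of its sites is a geodesic. Two paths are \emph{disjoint} if they have no site in common.
\end{definition}

In \cite{TS}, disjointness is defined after filling in each jump with a vertical unit segment. This is the same notion, since two paths that meet inside such a segment both visit its endpoints. We quote two qualitative facts from Dauvergne and Zhang \cite[Lemmas 2.24, 4.1 and 4.2]{DZ}. The second extends (S1) to general parabolic paths.

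\begin{itemize}
\item[(G1)] For fixed $x>0$ and $y\in\R$, there is almost surely exactly one semi-infinite geodesic $\pi[x\to(y,1)]$ with direction $x$ ending at $(y,1)$.
\item[(G2)] Almost surely, for every path $\pi$ with a direction $x>0$ and all $y,z\in\R$,
\[
\lim_{t\to-\infty}\big(\A[(t,\pi(t))\to(y,1)]-\A[(t,\pi(t))\to(z,1)]\big)=\Sh(x,y)-\Sh(x,z)\,.
\]
\end{itemize}

\begin{lemma}\label{lemma: criterion}
Fix $0<x_1<x_2$ and $y_1<y_2$. Almost surely, $\pi[x_1\to(y_1,1)]$ and $\pi[x_2\to(y_2,1)]$ are disjoint if and only if the inequality \eqref{eq: rectangle} is strict.
\end{lemma}

\begin{proof}
Write $\pi_{ij}=\pi[x_i\to(y_j,1)]$ and $\Delta_i=\Sh(x_i,y_2)-\Sh(x_i,y_1)$, so that \eqref{eq: rectangle} reads $\Delta_2\ge\Delta_1$. We consider only sites $p$ with time at most $y_1$, and set
\[
d(p)=\A[p\to(y_2,1)]-\A[p\to(y_1,1)]\,.
\]
We claim that
\begin{equation}\label{eq: claim}
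d(p)\le\Delta_i\ \text{ for }p\in\pi_{i1}\,,\qquad d(p)\ge\Delta_i\ \text{ for }p\in\pi_{i2}\,,
\end{equation}
and that in either case equality forces $p\in\pi_{i1}\cap\pi_{i2}$.

Indeed, if $q$ precedes $p$ on $\pi_{i1}$, then \eqref{eq: triangle} and its equality case give
\begin{equation}\label{eq: defect}
d(q)-d(p)=\A[q\to(y_2,1)]-\A[q\to p]-\A[p\to(y_2,1)]\ge0\,.
\end{equation}
So $d$ is non-decreasing as we move backwards along $\pi_{i1}$, and its limit is $\Delta_i$ by (G2). This proves the first inequality. If $d(p)=\Delta_i$, then \eqref{eq: defect} vanishes for every such $q$. Following $\pi_{i1}$ up to $p$ and then a geodesic from $p$ to $(y_2,1)$ therefore produces a semi-infinite geodesic, which is $\pi_{i2}$ by (G1). Exchanging the roles of $y_1$ and $y_2$ proves the other half of the claim.

If $\pi_{11}$ and $\pi_{22}$ share a site $p$, then $\Delta_2\le d(p)\le\Delta_1$, and so $\Delta_1=\Delta_2$.

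Conversely, suppose $\Delta_1=\Delta_2$. Let $(t_k)$ and $(t_k')$ be the times specifying $\pi_{12}$ and $\pi_{21}$. We have $t_1>t_1'$, while $t_k<t_k'$ for large $k$ because $x_1<x_2$. Hence $t_{k+1}<t'_{k+1}\le t_k'\le t_k$ for some $k$, and $p=(t_k',k)$ lies on both paths. By \eqref{eq: claim}, $\Delta_1\le d(p)\le\Delta_2$. Both inequalities are equalities, so $p\in\pi_{11}\cap\pi_{22}$.
\end{proof}

\section{Disjointness estimates}\label{sec: estimates}

It remains to estimate $\PP(Q>0)$, where $Q=Q(\delta,h)$ throughout this section.

\subsection{Two moments}

\begin{lemma}\label{lemma: moments}
Let $\delta,h>0$, $m=2\delta h$ and $X=\cR(h)-\cR(0)$. Then
\[
\E Q=m\,,\qquad -\E[QX]\le\tfrac12\E Q^2\,,\qquad \E Q^2\le4m\sqrt{2\min\{\delta,h\}}+2m^2\,.
\]
\end{lemma}

\begin{proof}
Write $\widetilde\Sh(x,y)=\Sh(x,y)+(x-y)^2$. Then $X=\widetilde\Sh(0,h)-\widetilde\Sh(0,0)$ and $X+Q=\widetilde\Sh(\delta,h)-\widetilde\Sh(\delta,0)+m$. By (S2),
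\begin{equation}\label{eq: shift}
X+Q\overset d=X+m\,.
\end{equation}
These variables are square integrable and $\E X=0$, by (A2). Comparing first moments in \eqref{eq: shift} gives $\E Q=m$. Comparing second moments gives $2\E[QX]+\E Q^2=m^2\ge0$.

Next let $\phi(v)=v|v|$. For $v\in\R$ and $r\ge0$,
\[
\tfrac12r^2\le\phi(v+r)-\phi(v)=2\int_v^{v+r}|w|\,dw\le2r|v|+r^2\,.
\]
Since $Q\ge0$, it follows from \eqref{eq: shift} and (A2) that
\[
\tfrac12\E Q^2\le\E[\phi(X+Q)-\phi(X)]=\E[\phi(X+m)-\phi(X)]\le2m\sqrt{2h}+m^2\,.
\]
By \eqref{eq: swap}, the same bound holds with $\sqrt{2\delta}$ in place of $\sqrt{2h}$.
\end{proof}

\subsection{Raising the top line}

Fix $L,h>0$. Let $\psi$ be the tent function that vanishes outside $(-L,h)$, equals $1$ at $0$, and is linear on $[-L,0]$ and on $[0,h]$. Set
\[
\Xi=\frac{\A_1(0)-\A_1(-L)}{L}+\frac{\A_1(0)-\A_1(h)}{h}\,,\qquad \sigma^2=\frac{2Lh}{L+h}\,,\qquad \xi=\frac{\sigma^2}{2}\,\Xi\,.
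\]
Thus $\xi$ is the height of $\A_1(0)$ above the chord of $\A_1$ over $[-L,h]$. Write $\A_1=B+\xi\psi$, and let $\G$ be the $\sigma$-algebra generated by $B$ and $(\A_k)_{k\ge2}$.

\begin{lemma}[Integration by parts]\label{lemma: ibp}
The conditional law of $\xi$ given $\G$ has a density. If $\Phi:\R\to[0,\infty)$ is a $\G$-measurable random function, bounded and Lipschitz with deterministic constants, then
\[
\E\,\Phi'(\xi)\le\tfrac12\E[\Phi(\xi)\,\Xi]\,.
\]
\end{lemma}

\begin{proof}
For an unconditioned Brownian bridge on $[-L,h]$, the height above the chord at time $0$ is a centred Gaussian of variance $\sigma^2$. Subtracting this height times $\psi$ leaves the chord plus two bridges with zero endpoints, on $[-L,0]$ and on $[0,h]$, and these are independent of the height.

By (A1), we must condition on the event that $B+\xi\psi>\A_2$ on $[-L,h]$. Since $\psi\ge0$, this restricts $\xi$ to a half-line $(\xi_0,\infty)$, where $\xi_0$ is finite and $\G$-measurable. So, given $\G$, the variable $\xi$ has density proportional to $\gamma(u)=e^{-u^2/(2\sigma^2)}$ on this half-line. As $\Phi\ge0$,
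\[
\int_{\xi_0}^\infty\Phi'(u)\gamma(u)\,du=-\Phi(\xi_0)\gamma(\xi_0)+\int_{\xi_0}^\infty\Phi(u)\frac{u}{\sigma^2}\gamma(u)\,du\le\int_{\xi_0}^\infty\Phi(u)\frac{u}{\sigma^2}\gamma(u)\,du\,.
\]
Normalise, take expectations and use $\xi/\sigma^2=\Xi/2$.
\end{proof}

We apply the lemma to $Q$, regarded as a function of $\xi$.

\begin{proposition}\label{prop: key}
For all rational $\delta,h>0$ and all $L>0$,
\[
\PP(Q>0)\le\frac{2h}{L}+\E[Q\,\Xi]\,.
\]
\end{proposition}

\begin{proof}
The difference profile $D(y)=\Sh(\delta,y)-\Sh(0,y)$ is continuous and non-decreasing, and $Q=D(h)-D(0)$. Let
\[
Z(y)=\inf\{t\le y:D(t)=D(y)\}\in[-\infty,y]\,,
\]
so that, for $t<y$, we have $Z(y)>t$ if and only if $D(y)>D(t)$. We set $\psi(-\infty)=0$.

\smallskip
\noindent\underline{Step 1}: We show that
\begin{equation}\label{eq: derivative}
\E\big[\psi(Z(0))-\psi(Z(h))\big]\le\tfrac12\E[Q\,\Xi]\,.
\end{equation}
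For $k\ge2$, put $s_k=-\sqrt{k/(2\delta)}$. For $y\ge s_k$ and $u\in\R$, define
\[
D_k(y;u)=\max_{s_k\le t\le y}\big(\A[(s_k,k)\to(t,2)]-B(t)-u\psi(t)\big)\,,\qquad Q_k(u)=D_k(h;u)-D_k(0;u)\ge0\,.
\]
These functions are $\G$-measurable, because a path ending on line $2$ does not use $\A_1$. Let $Z_k(y)$ be the smallest maximiser in $D_k(y;\xi)$.

By \eqref{eq: last jump} and (S1), almost surely, for all rational $t<y$,
\[
D_k(y;\xi)-D_k(t;\xi)=D(y)-D(t)\qquad\text{for all large }k\,.
\]
In particular, $Q_k(\xi)=Q$ for large $k$. The left side is positive exactly when $Z_k(y)>t$, and the right side is positive exactly when $Z(y)>t$. Hence $Z_k(y)\to Z(y)$ in $[-\infty,y]$ for $y\in\{0,h\}$.

The function $D_k(y;\cdot)$ is $1$-Lipschitz and $\xi$ has a conditional density, so $D_k(y;\cdot)$ is almost surely differentiable at $\xi$. Taking $t=Z_k(y)$ in the maximum shows that
\[
D_k(y;u)\ge D_k(y;\xi)-(u-\xi)\,\psi(Z_k(y))\qquad\text{for all }u\,,
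\]
so the derivative equals $-\psi(Z_k(y))$. For $M>0$, Lemma \ref{lemma: ibp} applied to the truncation $\Phi(u)=M(1-e^{-Q_k(u)/M})$ now gives
\[
\E\Big[e^{-Q_k(\xi)/M}\big(\psi(Z_k(0))-\psi(Z_k(h))\big)\Big]\le\tfrac12\E\Big[M\big(1-e^{-Q_k(\xi)/M}\big)\,\Xi\Big]\,.
\]
Let $k\to\infty$ and then $M\to\infty$. The integrand on the left is bounded by $1$ in absolute value. The one on the right is dominated first by $M|\Xi|$ and then by $Q|\Xi|$, which are integrable. This proves \eqref{eq: derivative}.

\smallskip
\noindent\underline{Step 2}: We bound the left side of \eqref{eq: derivative} from below. Put $g(s)=\PP(Q(\delta,s)>0)$ for $s>0$. By (S2),
\[
\PP(Z(y)>y-s)=\PP(D(y)>D(y-s))=g(s)
\]
for every $y$. Hence $Z(0)\overset d=Z(h)-h$. If $D$ increases on $[0,h]$, then it increases on $[0,s]$ or on $[s,h]$, so $g(h)\le g(s)+g(h-s)$ for $0<s<h$. It follows that
\[
\E\,Z(h)_+=\int_0^hg(s)\,ds\ge\tfrac h2\,g(h)\,.
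\]
For $z\le h$ we can write $\psi(z)=\chi(z)-z_+/h$, where $\chi(z)=\min\{1,(1+z/L)_+\}$ is $1/L$-Lipschitz. Thus $\psi(z-h)-\psi(z)\ge z_+/h-h/L$ for all $z\in[-\infty,h]$, and
\[
\E\big[\psi(Z(0))-\psi(Z(h))\big]=\E\big[\psi(Z(h)-h)-\psi(Z(h))\big]\ge\tfrac12g(h)-\frac hL\,.
\]
Since $g(h)=\PP(Q>0)$, combining this with \eqref{eq: derivative} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lemma: criterion} and \eqref{eq: swap}, the probability in the theorem equals $\PP(Q(\delta,h)>0)$, where $\delta\le h$ are the numbers $x_2-x_1$ and $y_2-y_1$ in increasing order. Then $\theta=h\sqrt\delta$, and Lemma \ref{lemma: moments} gives
\begin{equation}\label{eq: moments}
\E Q=2\theta\sqrt\delta\,,\qquad\E Q^2\le8\delta\theta(\sqrt2+\theta)\le20\,\delta\theta\max\{1,\theta\}\,.
\end{equation}

\smallskip
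\noindent\underline{Upper bound}: Since $Q(\delta,h)$ is non-decreasing in both arguments, approximation from above reduces the claim to rational $\delta\le h$. We may also assume that $\theta\le1$. Substituting $\A_1(t)=\cR(t)-t^2$ gives
\[
\Xi=L+h+\frac{\cR(0)-\cR(-L)}{L}-\frac Xh\,.
\]
By Proposition \ref{prop: key}, Lemma \ref{lemma: moments}, (A2) and the Cauchy--Schwarz inequality,
\[
\PP(Q>0)\le\frac{2h}L+2\delta h(L+h)+\|Q\|_2\sqrt{\frac2L}+\frac{\E Q^2}{2h}\,.
\]
Choose $L=\delta^{-1/2}$. Using \eqref{eq: moments}, $\delta\le h$ and $\delta^{3/2}\le\theta\le1$, we obtain
\[
\PP(Q>0)\le2\theta+2\theta+2\theta^2+\sqrt{40\,\theta\,\delta^{3/2}}+10\,\theta\,\frac\delta h\le23\,\theta\,.
\]

\smallskip
\noindent\underline{Lower bound}: By the Cauchy--Schwarz inequality and \eqref{eq: moments},
\[
\PP(Q>0)\ge\frac{(\E Q)^2}{\E Q^2}\ge\frac{4\delta\theta^2}{20\,\delta\theta\max\{1,\theta\}}=\tfrac15\min\{1,\theta\}\,.\qedhere
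\]
\end{proof}

\end{document}
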